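\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\fC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\tVect}{\mathbf{2Vect}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Simplicity and rigidity in finite semisimple 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an algebra in a fusion 2-category is rigid precisely when it is a direct sum of simple algebras. We deduce that every special Frobenius algebra in a fusion 2-category is rigid, answering a question of Xu. We also show that every finite semisimple monoidal 2-category with weak duals is multifusion.
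\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fusion 2-categories and rigid algebras}

Fusion 2-categories were introduced by Douglas and Reutter~\cite{DR} as the input for state sums on 4-manifolds. They have since become a standard algebraic model for symmetries and surface defects in quantum field theory. A \emph{multifusion 2-category} is a finite semisimple monoidal 2-category in which every object has left and right duals, and it is \emph{fusion} if its unit is simple.

The representation theory of these 2-categories is built on rigid algebras~\cite{JFR,D1}. An algebra $A$ in a monoidal 2-category is \emph{rigid} if its multiplication
\[ \mu : A\otimes A\to A \]
has a right adjoint as a 1-morphism of $A$-$A$-bimodules. It is \emph{separable} if, in addition, the counit of this adjunction has a bimodule section. The rigid algebras in $\tVect$ are the multifusion categories.

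Rigidity of an algebra and dualizability of an object are, on their face, nondegeneracy conditions on an associator. In this paper we show that both can be read off from the fusion rules, and indeed from the pattern of zeros in the fusion rules. An \emph{ideal} of $A$ is a direct summand of the underlying object that is stable under left and right multiplication by $A$. We call $A$ \emph{simple} if it has exactly two ideals. Our first result is a Wedderburn theorem.

\begin{introthm}\label{thm:wedderburn}
For an algebra $A$ in a multifusion 2-category $\fC$, the following are equivalent:
\begin{enumerate}
\item $A$ is a finite direct sum of simple algebras;
\item $A$ is rigid;
\item $A$ is separable;
\item the 2-category $\Mod_\fC(A)$ of right $A$-modules is semisimple.
\end{enumerate}
\end{introthm}

A \emph{Frobenius algebra} has, among its data, a comultiplication $\Delta:A\to A\otimes A$ and 2-isomorphisms
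\begin{equation}\label{eq:frob}
(\mu\otimes A)(A\otimes\Delta)\;\cong\;\Delta\mu\;\cong\;(A\otimes\mu)(\Delta\otimes A).
\end{equation}
In a \emph{special} Frobenius algebra, $\id_A$ is moreover a retract of $\mu\Delta$. We will use no other part of these structures. No adjunction between $\mu$ and $\Delta$ is assumed. Xu~\cite[Remark~3.23]{Xu} asked whether every special Frobenius algebra in a fusion 2-category is rigid.

\begin{introthm}\label{thm:frobenius}
Every special Frobenius algebra in a finite semisimple monoidal 2-category is rigid. In particular, every special Frobenius algebra in a fusion 2-category is rigid and separable.
\end{introthm}

The third result lies one categorical level higher, and concerns $\fC$ itself. An \emph{ideal} of a finite semisimple monoidal 2-category is a class of simple objects with two closure properties. With $X$, it contains every simple object receiving a nonzero 1-morphism from $X$, and every simple summand of every $Y\otimes X\otimes Y'$. Again, \emph{simple} means that there are exactly two ideals.

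\begin{introthm}\label{thm:duals}
For a finite semisimple monoidal 2-category $\fC$, the following are equivalent:
\begin{enumerate}
\item $\fC$ is multifusion;
\item for every simple object $X$ there are an object $Y$ and a nonzero 1-morphism $X\otimes Y\to\one$;
\item $\fC$ is a finite direct sum of simple monoidal 2-categories.
\end{enumerate}
\end{introthm}

\noindent Condition (2) holds whenever $\fC$ has \emph{weak duals}, meaning that there is a contravariant self-equivalence $D$ with $\Hom(X\otimes Y,\one)\simeq\Hom(Y,DX)$. So the coevaluations and the zig-zag relations can be dropped from the definition of a fusion 2-category.

\subsection{Simple algebras and separable algebras}

For algebras in a finite tensor 1-category, Coulembier, Stroi\'nski, and Zorman~\cite[Theorem~7.1]{CSZ} proved the conjecture of Etingof and Ostrik that the exact algebras are the finite products of simple ones. Theorem~\ref{thm:wedderburn} is a statement of the same shape for fusion 2-categories.

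Two of its implications are due to D\'ecoppet. He proved that every rigid algebra in a multifusion 2-category is separable~\cite[Section~5.1]{D2}, and that the modules over a separable algebra form a semisimple 2-category~\cite[Section~3.1]{D1}. Both results start from a rigid algebra. The main new implication is (1)$\Rightarrow$(2), which produces rigidity from a combinatorial hypothesis.

For $\fC=\tVect$, Theorem~\ref{thm:frobenius} was proved by Xu~\cite[Proposition~3.20]{Xu} using a Casimir object in the underlying monoidal category. For general $\fC$, the monoidal category $\Hom(\one,A)$ sees only the part of $A$ connected to the unit, and we work instead with all 1-morphisms into $A$ at once.

\subsection{Weak duals and duals}

For monoidal 1-categories, the gap between weak duals and duals appears in the work of Bakalov and Kirillov on modular functors~\cite{BK}, and was studied by Boyarchenko and Drinfeld~\cite{BD}. Bartlett, Douglas, Schommer-Pries, and Vicary~\cite{BDSV} derive duals from the invertibility of two canonical maps, the \emph{Frobeniusators}; see also~\cite{LSW}. We use the same criterion for rigidity, and their name for these maps. In their setting the inverses are supplied by 3-dimensional bordisms.

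Etingof and Penneys~\cite{EP} showed that weak duals are duals in semisimple braided categories of moderate growth. McRae~\cite{McR} extended this to abelian pivotal braided categories of moderate growth with simple unit. Those proofs use the braiding to produce $n!$ independent endomorphisms of $X^{\otimes n}$ when $X$ has no dual. Our argument uses no braiding. We know of no earlier result of this kind for monoidal 2-categories.

\subsection{Overview}

In each setting the problem is to invert a canonical family of maps $\varphi_{x,y}$ satisfying a cocycle identity
\[ \varphi_{x,yz}=\varphi_{xy,z}\circ(\varphi_{x,y}\cdot z). \]
This identity gives inequalities between integers attached to the pairs $(x,yz)$ and $(xy,z)$. The two sides have the same average against a positive idempotent of the Grothendieck ring, so the inequalities are equalities on the support of that idempotent. Simplicity then carries the conclusion from this support to the unit.

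Section~\ref{sec:dominant} collects facts about images of 1-morphisms, and Section~\ref{sec:average} contains the averaging lemma. We apply it to simple algebras in Section~\ref{sec:algebras} and to simple monoidal 2-categories in Section~\ref{sec:twocats}. The three theorems are proved in Section~\ref{sec:criteria}. Section~\ref{sec:examples} gives examples showing that the hypotheses are needed.

\subsection{Conventions}

\begin{itemize}
\item \textbf{Base field.} We work over an algebraically closed field of characteristic zero. All 2-functors are linear and all monoidal structures are bilinear, so they preserve direct sums.
\item \textbf{Semisimplicity.} Following~\cite{DR}, a linear 2-category is \emph{semisimple} if its Hom categories are semisimple, its 1-morphisms have left and right adjoints, it has finite direct sums, and its separable monads split. It is \emph{finite} if it and each of its Hom categories have finitely many classes of simple objects.
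\item \textbf{Coherence.} Algebras are pseudomonoids. We take monoidal 2-categories to be semistrict, and we suppress interchangers.
\item \textbf{Notation.} The adjoints of a 1-morphism $f$ are $f^L\dashv f\dashv f^R$. The number of simple summands of an object $X$ is $|X|$, and the length of $f$ in its Hom category is $|f|$.
\end{itemize}

\section{Dominant 1-morphisms}\label{sec:dominant}

In this section all 2-categories are finite semisimple, and no monoidal structure is involved.

\subsection{Summands and adjoints}

We use the following facts from~\cite[Sections~1.2--1.4]{DR}. An object $V$ is simple if and only if $\id_V$ is simple, and every object is a finite direct sum $V=\bigoplus_jV_j$ of simple objects. The inclusion $i_j$ and the projection $q_j$ are adjoint on both sides, and $\id_V=\bigoplus_j i_jq_j$ is a sum of pairwise nonisomorphic simple 1-morphisms. Thus the summands of $V$ correspond to the subobjects of $\id_V$ and form a finite Boolean algebra. In particular, each summand has a canonical complement.

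Let $G$ be the sum of representatives of the simple objects of $\fC$. Then $\Hom(G,-)$ identifies $\fC$ with the 2-category of finite semisimple module categories over the multifusion category $\End(G)$. This is the idempotent completion of the full sub-2-category on $G$. A 2-functor $\fC^{\mathrm{op}}\to\tVect$ is therefore determined by the module category that it assigns to $G$, and so is representable. It follows that \emph{every 2-functor $T:\fC\to\fC$ has a right 2-adjoint}, obtained by representing the 2-functors $\Hom(T(-),X)$.

\subsection{Images}

\begin{lemma}\label{lem:dominant}
For a 1-morphism $f:U\to V$, the following are equivalent:
\begin{enumerate}
\item $\id_V$ is a direct summand of $ff^R$ and of $ff^L$;
\item $\id_V$ is a direct summand of $fg$ for some $g$;
\item every 1-morphism $w$ with $wf=0$ is zero;
\item $q_jf\neq0$ for every simple summand $V_j$ of $V$.
\end{enumerate}
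\end{lemma}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. Assume (4). The component $ff^R\Rightarrow i_jq_j$ of the counit is the mate of the projection $f\Rightarrow i_jq_jf$, so it is nonzero. The $i_jq_j$ are simple and pairwise nonisomorphic, so the counit is an epimorphism, and it splits. Dually, the unit $\id_V\Rightarrow ff^L$ is a split monomorphism.
\end{proof}

\begin{defn}
A 1-morphism is \emph{dominant} if it satisfies these conditions. The \emph{image} $\im f$ of an arbitrary $f:U\to V$ is the sum of those $V_j$ with $q_jf\neq0$.
\end{defn}

By condition (2), dominance is preserved by composition and by 2-functors, and $g$ is dominant whenever $gf$ is. Every $f$ is a dominant 1-morphism onto $\im f$ followed by the inclusion $i$ of $\im f$. By condition (3), $\im(gf)=\im(gi)$. So \emph{the image of $gf$ is contained in that of $g$, and depends on $f$ only through $\im f$}.

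\subsection{Equivalences}

\begin{lemma}\label{lem:projection}
Let $f:U\to V$ satisfy $ff^R\cong\id_V$. Then $U=U'\oplus K$, where $f$ is an equivalence on $U'$ and is zero on $K$.
\end{lemma}

\begin{proof}
Let $U'=\im f^R$, with complement $K$. The restriction of $f$ to $K$ has right adjoint zero, so it is zero. The restriction $f'$ to $U'$ has a dominant right adjoint $g$, and $f'g\cong\id_V$. By Lemma~\ref{lem:dominant}, $gf'=gg^L\cong\id\oplus N$ for some $N$. Then $g\cong gf'g\cong g\oplus Ng$. Hence $Ng=0$, and so $N=0$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $S$ and $T$ be parallel 2-functors, and let $\alpha_Z:SZ\to TZ$ be 1-morphisms such that $\alpha_{Z'}S(h)\cong T(h)\alpha_Z$ for all $h:Z\to Z'$. If $h:Z\to Z'$ is dominant and $\alpha_Z$ is an equivalence, then $\alpha_{Z'}$ is an equivalence.
\end{lemma}

\begin{proof}
Put $a=\alpha_{Z'}$. Apply the hypothesis to $h$, then apply it to $h^L$ and take right adjoints. This gives
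\[ a\,S(h)\cong T(h)\,\alpha_Z,\qquad a^R\,T(h)\cong S(h)\,\alpha_Z^R. \]
The right-hand sides are dominant, so $a$ and $a^R$ are dominant. Write $aa^R\cong\id\oplus N$ and $a^Ra\cong\id\oplus N'$. The two displayed isomorphisms give $aa^RT(h)\cong T(h)$ and $a^RaS(h)\cong S(h)$. Thus $NT(h)=0$ and $N'S(h)=0$, so $N$ and $N'$ vanish.
\end{proof}

\section{Averaging in based rings}\label{sec:average}

Let $R$ be an associative ring with a finite $\mathbb Z$-basis $B$ whose structure constants are nonnegative. A subset of $B$ is a \emph{based ideal} if its span is a two-sided ideal.

\begin{defn}
A based ideal $J$ is \emph{regular} if it is minimal among nonempty based ideals, and $s=\sum_{a\in J}a$ satisfies $sb\neq0$ and $bs\neq0$ for all $b\in J$.
\end{defn}

The following application of the Perron--Frobenius theorem is known; compare Kildetoft and Mazorchuk~\cite{KM}. We include the short proof.

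\begin{lemma}\label{lem:idempotent}
If $J$ is regular, there are real numbers $m_a>0$ such that $m=\sum_{a\in J}m_aa$ satisfies $m^2=m$.
\end{lemma}

\begin{proof}
For $b\in J$ the element $sbs$ is nonzero. Its support is a based ideal contained in $J$, so it equals $J$. Hence the operator $r\mapsto srs$ on $\mathbb RJ$ has a strictly positive matrix. By the Perron--Frobenius theorem it has a nonnegative eigenvector $m$, unique up to scale. This vector is strictly positive. If $\lambda$ is its eigenvalue, then $s^{2n+1}/\lambda^n$ converges to a positive multiple of $m$, so $m$ commutes with $s$. Now $m^2$ is nonzero and nonnegative, and $sm^2s=(sms)m=\lambda m^2$. Therefore $m^2=cm$ with $c>0$, and we replace $m$ by $m/c$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $J$ be regular and let $t:R\times R\to\mathbb Z$ be bilinear. Suppose that $t(a,bc)\le t(ab,c)$ for all $a,b,c\in J$, or that $t(a,bc)\ge t(ab,c)$ for all $a,b,c\in J$. Then $t(a,bc)=t(ab,c)$ for all $a,b,c$ in the span of $J$.
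\end{lemma}

\begin{proof}
With $m$ as in Lemma~\ref{lem:idempotent},
\[ \sum_{a,b,c\in J}m_am_bm_c\big(t(ab,c)-t(a,bc)\big)=t(m^2,m)-t(m,m^2)=0. \]
All terms have the same sign, so each vanishes.
\end{proof}

\section{Simple algebras}\label{sec:algebras}

In this section $\fC$ is a finite semisimple monoidal 2-category, not assumed to have duals, and $A$ is an algebra in $\fC$ with multiplication $\mu$ and unit $u:\one\to A$. We show that $A$ is rigid if it is simple.

\subsection{Elements and ideals}

An \emph{element} of an object $M$ is a 1-morphism $w:X\to M$ with arbitrary source. If $M$ is a right $A$-module with action $\rho$, and $y:Y\to A$ is an element of $A$, we put
\[ w\cdot y=\rho\circ(w\otimes y):X\otimes Y\to M. \]
In particular, elements of $A$ can be multiplied.

For summands $I$ and $K$ of $A$, let $IK$ be the image of the product of their inclusions. A tensor product of dominant 1-morphisms is dominant, so
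\begin{equation}\label{eq:improd}
\im(x\cdot y)=(\im x)(\im y).
\end{equation}
Consequently the product of summands is associative, and $U=\im u$ is a unit for it. It also distributes over unions. A summand $I$ is a right ideal when $IA\subseteq I$, and an ideal when also $AI\subseteq I$.

Call an element $x:X\to A$ \emph{basic} if $X$ is a simple object and $x$ is a simple 1-morphism. Two basic elements are equivalent if they become isomorphic after composing with an equivalence between their sources. There are finitely many classes of basic elements. Let $R(A)$ be the free abelian group on them.

Every element $x:X\to A$ has a class $[x]\in R(A)$. To obtain it, restrict $x$ to the simple summands of $X$ and decompose each restriction into simple 1-morphisms. The rule $[x][y]=[x\cdot y]$ makes $R(A)$ a ring of the kind considered in Section~\ref{sec:average}. For a based ideal $J$, a \emph{$J$-element} is an element whose class lies in the span of $J$.

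\begin{lemma}\label{lem:p}
Let $A$ be simple, and let $J$ be a minimal nonempty based ideal of $R(A)$. There is a $J$-element $p:P\to A$ with the following properties:
\begin{enumerate}
\item $p$ is dominant;
\item $u$ is a direct summand of $ph$ for some $h:\one\to P$;
\item $w\cdot p\neq0$ for every nonzero element $w$ of a right $A$-module.
\end{enumerate}
Moreover, $J$ is regular.
\end{lemma}

\begin{proof}
Take a basic element $x$ in $J$ and put $p=\id_A\cdot x\cdot\id_A$. This is a $J$-element. Its image $A(\im x)A$ is an ideal containing $\im x$, so it is all of $A$. This proves (1), and (2) follows with $h=p^Ru$. For $w:X\to M$, the element $w\cong w\cdot u$ is a summand of $w\cdot(ph)\cong(w\cdot p)(X\otimes h)$, which proves (3). In the same way $p\cdot y\neq0$ for every nonzero element $y$ of $A$. Hence $J$ is regular.
\end{proof}

\subsection{Lax module 1-morphisms}

Let $M$ be a right $A$-module. A \emph{lax module 1-morphism} $F:A\to M$ is a 1-morphism with a 2-morphism
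\[ \varphi:\rho\circ(F\otimes A)\Rightarrow F\circ\mu \]
that satisfies the associativity and unit axioms for module 1-morphisms, but is not required to be invertible. Whiskering $\varphi$ with $x\otimes y$ gives a morphism
\[ \varphi_{x,y}:(Fx)\cdot y\Rightarrow F(x\cdot y) \]
in the semisimple category $\Hom(X\otimes Y,M)$. It is additive in $x$ and in $y$. Up to the associators and unitors of $A$ and $M$, the two axioms give
\begin{equation}\label{eq:cocycle1}
\varphi_{x,y\cdot z}=\varphi_{x\cdot y,z}\circ(\varphi_{x,y}\cdot z),\qquad \varphi_{x,u}=\id .
\end{equation}

\begin{proposition}\label{prop:strong}
If $A$ is simple, then $\varphi$ is invertible for every lax module 1-morphism $F:A\to M$.
\end{proposition}

\begin{proof}
Choose $J$, $p$, and $h$ as in Lemma~\ref{lem:p}. In this proof, the image of a 2-morphism is its usual image in a Hom category.

\emph{Step 1: $\varphi_{x,y}$ is an epimorphism for $J$-elements $x,y$.} The length $t(x,y)=|\im\varphi_{x,y}|$ defines a bilinear form on $R(A)$. By~\eqref{eq:cocycle1}, $\im\varphi_{x,y\cdot z}\subseteq\im\varphi_{x\cdot y,z}$ as subobjects of $F(x\cdot y\cdot z)$. By Lemma~\ref{lem:average},
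\begin{equation}\label{eq:sameimage}
\im\varphi_{x,y\cdot z}=\im\varphi_{x\cdot y,z}
\end{equation}
for all $J$-elements $x,y,z$.

Fix $J$-elements $x,y$, and consider all elements $z$ for which~\eqref{eq:sameimage} holds. The two 2-morphisms in~\eqref{eq:sameimage} arise by whiskering with $x\otimes y\otimes z$ two fixed morphisms of $\Hom(A^{\otimes3},M)$, which have the common target $F\mu(\mu\otimes A)$. So both are additive in $z$, and~\eqref{eq:sameimage} passes from $z$ to its direct summands. It also passes from $z$ to any composite $zg$, because precomposition with $X\otimes Y\otimes g$ is an additive functor between semisimple categories, hence exact.

Equation~\eqref{eq:sameimage} holds for $z=p$. Therefore it holds for $z=ph$, and so for $z=u$. By~\eqref{eq:cocycle1} it then says that $\im\varphi_{x,y}=F(x\cdot y)$.

\emph{Step 2: $\varphi_{x,y}$ is invertible for $J$-elements $x,y$.} Let $K_{x,y}$ be its kernel. By Step 1, $(Fx)\cdot y\cong F(x\cdot y)\oplus K_{x,y}$. The bilinear form $t(x,y)=|(Fx)\cdot y|$ therefore satisfies
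\[ t(x,y\cdot z)=t(x\cdot y,z)+|K_{x,y}\cdot z| \]
on $J$-elements. Lemma~\ref{lem:average} gives $K_{x,y}\cdot p=0$, so $K_{x,y}=0$ by Lemma~\ref{lem:p}(3).

\emph{Step 3.} In particular $\varphi_{p,p}$ is invertible, and hence so is its whiskering $\varphi_{pp^R,pp^R}$. Since $\id_A$ is a summand of $pp^R$, this has $\varphi=\varphi_{\id,\id}$ as a direct summand.
\end{proof}

\subsection{Frobeniusators}

The multiplication $\mu$ is a bimodule 1-morphism. Taking mates gives its right adjoint the structure of a lax bimodule 1-morphism, whose structure maps are the Frobeniusators
\[ (A\otimes\mu)(\mu^R\otimes A)\Rightarrow\mu^R\mu,\qquad(\mu\otimes A)(A\otimes\mu^R)\Rightarrow\mu^R\mu. \]
By doctrinal adjunction~\cite{Kel}, the adjunction $\mu\dashv\mu^R$ lifts to bimodules exactly when both are invertible.

\begin{corollary}\label{cor:rigid}
A finite direct sum of simple algebras in $\fC$ is rigid.
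\end{corollary}

\begin{proof}
Let $A$ be simple. Proposition~\ref{prop:strong}, applied to $\mu^R:A\to A\otimes A$, inverts the first Frobeniusator. The same proposition with the tensor product reversed inverts the second. For $A=\bigoplus_kA_k$, the Frobeniusators restrict on $A_k\otimes A_k$ to those of $A_k$. On $A_k\otimes A_l$ with $k\neq l$, their sources and targets are zero.
\end{proof}

\section{Simple monoidal 2-categories}\label{sec:twocats}

In this section $\fC$ is a simple finite semisimple monoidal 2-category. We show that its objects have duals. The maps to be inverted are now 1-morphisms. A nonzero 1-morphism between simple objects need not be an equivalence, so counting summands of objects is not enough, and we will also count summands of $\varphi\varphi^R$. We often write $XY$ for $X\otimes Y$.

\subsection{The ring of objects}

Let $R(\fC)$ be the free abelian group on the equivalence classes of simple objects, with the product induced by $\otimes$. Fix a minimal nonempty based ideal $J$. A \emph{$J$-object} is an object whose simple summands lie in $J$.

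\begin{lemma}\label{lem:P}
There are a $J$-object $P$ and a dominant 1-morphism $h:P\to\one$. Moreover, $J$ is regular.
\end{lemma}

\begin{proof}
Consider the simple objects that receive a nonzero, equivalently dominant, 1-morphism from some $J$-object. Dominance is preserved by composition and by tensoring, so they form a nonempty ideal of $\fC$. They therefore include all simple summands of $\one$. The direct sum of the corresponding 1-morphisms is $h$. For any $X$, the 1-morphisms $X\otimes h$ and $h\otimes X$ are dominant, so $XP$ and $PX$ are nonzero whenever $X$ is. Hence $J$ is regular.
\end{proof}

\subsection{The projection formula}

Fix an object $W$, and let $F$ be the right 2-adjoint of $W\otimes-$. The adjunction descends to the homotopy category of $\fC$. This is the monoidal 1-category whose morphisms are isomorphism classes of 1-morphisms. Let $e_X:W\otimes FX\to X$ be the counit, and let
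\[ \varphi_{X,Y}:FX\otimes Y\to F(XY) \]
be the transpose of $e_X\otimes Y$. In the homotopy category $\varphi$ is natural in both variables, and so is compatible with direct sums. Comparing transposes gives
\begin{equation}\label{eq:cocycle2}
\varphi_{X,YZ}\cong\varphi_{XY,Z}\circ(\varphi_{X,Y}\otimes Z),\qquad\varphi_{X,\one}\cong\id .
\end{equation}
We will need no coherence between these 2-isomorphisms. Naturality with respect to $h:P\to\one$ gives
\begin{align}
F(XY\otimes h)\circ\varphi_{XY,P}&\cong F(XY)\otimes h,\label{eq:nat1}\\
F(XY\otimes h)\circ\varphi_{X,YP}&\cong\varphi_{X,Y}\circ(FX\otimes Y\otimes h).\label{eq:nat2}
\end{align}

\begin{proposition}\label{prop:projection}
The 1-morphism $\varphi_{X,Y}$ is an equivalence for all $X$ and $Y$.
\end{proposition}

\begin{proof}
In Steps 1--3, the objects $X$, $Y$, and $Z$ are $J$-objects.

\emph{Step 1: $\varphi_{X,Y}$ is dominant.} By~\eqref{eq:cocycle2}, $\im\varphi_{X,YZ}\subseteq\im\varphi_{XY,Z}$ as summands of $F(XYZ)$. Lemma~\ref{lem:average}, applied to $t(X,Y)=|\im\varphi_{X,Y}|$, shows that these summands are equal. Taking $Z=P$, we see that the left-hand sides of~\eqref{eq:nat1} and~\eqref{eq:nat2} have the same image. The 1-morphism~\eqref{eq:nat1} is dominant. Hence so is~\eqref{eq:nat2}, and so is $\varphi_{X,Y}$.

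\emph{Step 2: $\varphi_{X,Y}^{}\varphi_{X,Y}^R\cong\id$.} By Step 1 we can write $\varphi_{X,Y}^{}\varphi_{X,Y}^R\cong\id\oplus N_{X,Y}$. Then~\eqref{eq:cocycle2} gives
\[ \varphi_{X,YZ}^{}\,\varphi_{X,YZ}^R\;\cong\;\varphi_{XY,Z}^{}\,\varphi_{XY,Z}^R\;\oplus\;\varphi_{XY,Z}^{}\,(N_{X,Y}\otimes Z)\,\varphi_{XY,Z}^R. \]
Lemma~\ref{lem:average}, applied to $t(X,Y)=|\varphi_{X,Y}^{}\varphi_{X,Y}^R|$, shows that the last summand is zero. Take $Z=P$, and compose this summand with $F(XY\otimes h)$ on the left and with the right adjoint of $F(XY\otimes h)$ on the right. By~\eqref{eq:nat1} we obtain
\[ 0\cong(F(XY)\otimes h)\,(N_{X,Y}\otimes P)\,(F(XY)\otimes h^R)\cong N_{X,Y}\otimes hh^R. \]
Since $\id_\one$ is a summand of $hh^R$, it follows that $N_{X,Y}=0$.

\emph{Step 3: $\varphi_{X,Y}$ is an equivalence.} By Lemma~\ref{lem:projection}, $\varphi_{X,Y}$ is the projection for a decomposition $FX\otimes Y\simeq F(XY)\oplus K_{X,Y}$. The form $t(X,Y)=|FX\otimes Y|$ satisfies
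\[ t(X,YZ)=t(XY,Z)+|K_{X,Y}\otimes Z|. \]
By Lemma~\ref{lem:average}, $K_{X,Y}\otimes P=0$. Since $K_{X,Y}\otimes h$ is dominant, $K_{X,Y}=0$.

\emph{Step 4.} Every object $X$ receives the dominant 1-morphism $X\otimes h$ from the $J$-object $XP$. Applying Lemma~\ref{lem:spread} in each variable in turn extends Step 3 to all objects.
\end{proof}

\subsection{Duals}

\begin{corollary}\label{cor:duals}
A simple finite semisimple monoidal 2-category is multifusion.
\end{corollary}

\begin{proof}
An object has a dual exactly when it has one in the homotopy category, so we compute there. Let $\eta:\one\to FW$ be the transpose of $\id_W$, and set
\[ W^*=F\one,\qquad e=e_\one:W\otimes W^*\to\one,\qquad c=\varphi_{\one,W}^{-1}\,\eta:\one\to W^*\otimes W. \]
By the definition of $\varphi$,
\[ (e\otimes W)(W\otimes c)=e_W\,(W\otimes\varphi_{\one,W}\,c)=e_W\,(W\otimes\eta)=\id_W. \]
Let $z=(W^*\otimes e)(c\otimes W^*)$ be the other zig-zag. Its transpose is
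\[ e\,(W\otimes z)=e\circ\big((e\otimes W)(W\otimes c)\otimes W^*\big)=e, \]
so $z=\id_{W^*}$. Thus every $W$ has a dual on one side. Reversing the tensor product preserves simplicity and gives duals on the other side.
\end{proof}

\section{Criteria for rigidity}\label{sec:criteria}

We now prove the theorems of the introduction. In each case it remains to produce a decomposition into simple pieces.

\subsection{Semisimple algebras}

We write $I'$ for the complement of a summand $I$ of $A$. The inclusions are $i,i'$ and the projections are $q,q'$. Recall that $U=\im u$ is the unit for the product of summands.

\begin{lemma}\label{lem:split}
If the complement of every ideal of $A$ is an ideal, then $A$ is a finite direct sum of simple algebras.
\end{lemma}

\begin{proof}
The ideals form a Boolean subalgebra of the summands, so $A$ is the direct sum of its minimal nonzero ideals $A_k$. For $k\neq l$ we have $A_kA_l\subseteq A_k\cap A_l=0$. Hence the multiplication, unit, associator, and unitors of $A$ decompose, making each $A_k$ an algebra. An ideal of $A_k$ is an ideal of $A$, so $A_k$ is simple.
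\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedderburn}]
The implication (1)$\Rightarrow$(2) is Corollary~\ref{cor:rigid}. The implications (2)$\Rightarrow$(3) and (3)$\Rightarrow$(4) are the results of D\'ecoppet in~\cite[Section~5.1]{D2} and~\cite[Section~3.1]{D1} stated in the introduction.

Assume (4). A right ideal $I$ is a right module, and its inclusion is a module 1-morphism. The inclusion has a right adjoint in $\Mod_\fC(A)$, whose underlying 1-morphism must be $q$. So $q\mu$ factors through $q\otimes A$, and $q\mu(i'\otimes A)=0$. Thus the complement of every right ideal is a right ideal.

Now let $I$ be an ideal. Then $I'I\subseteq I'\cap I=0$. The summand $N=II'$ is a right ideal contained in $I$, and $NN\subseteq II'I=0$. Since $N'$ is a right ideal,
\[ N=UN\subseteq NN\cup N'N\subseteq N'. \]
Hence $N=0$, and $AI'=II'\cup I'I'\subseteq I'$. So $I'$ is an ideal, and Lemma~\ref{lem:split} gives (1).
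\end{proof}

\subsection{Frobenius algebras}

\begin{proposition}\label{prop:frobenius}
An algebra $A$ in a finite semisimple monoidal 2-category is rigid if and only if there is a 1-morphism $\Delta:A\to A\otimes A$ such that isomorphisms~\eqref{eq:frob} exist and $\mu\Delta$ is dominant.
\end{proposition}

\begin{proof}
If $A$ is rigid, take $\Delta=\mu^R$. The multiplication is dominant because $\mu(u\otimes A)\cong\id_A$, so $\mu\mu^R$ has $\id_A$ as a summand.

Conversely, suppose $\Delta$ is given, and let $I$ be an ideal. Precomposing the second isomorphism in~\eqref{eq:frob} with $u\otimes A$ gives $\Delta\cong(A\otimes\mu)(\Delta u\otimes A)$. Since $AI\subseteq I$, this implies
\begin{equation}\label{eq:deltaI}
(A\otimes q')\,\Delta\,i=0.
\end{equation}
Put $w=\mu\,(A\otimes i'q')\,\Delta:A\to A$. The 1-morphism $q'\mu$ vanishes on $A\otimes I$, so $q'w\cong q'\mu\Delta$, which is dominant. Thus $I'\subseteq\im w$. Associativity and the first isomorphism in~\eqref{eq:frob} give
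\[ i\cdot w\;\cong\;\mu\,(A\otimes i'q')\,(\mu\otimes A)(A\otimes\Delta)\,(i\otimes A)\;\cong\;\mu\,(A\otimes i'q')\,\Delta\,\mu\,(i\otimes A). \]
Here $\mu(i\otimes A)$ factors through $i$, so $i\cdot w=0$ by~\eqref{eq:deltaI}. By~\eqref{eq:improd}, $II'\subseteq I(\im w)=0$. The mirror image of this argument gives $I'I=0$.

Finally let $K=I\cap I'I'$. Then
\[ K=KU\subseteq KI\cup KI'\subseteq I'I'I\cup II'=0. \]
So $I'I'\subseteq I'$, and $I'$ is an ideal. By Lemma~\ref{lem:split} and Corollary~\ref{cor:rigid}, $A$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
In a special Frobenius algebra $\id_A$ is a summand of $\mu\Delta$, so $\mu\Delta$ is dominant and Proposition~\ref{prop:frobenius} applies. In a fusion 2-category, separability follows from Theorem~\ref{thm:wedderburn}.
\end{proof}

\subsection{Weak duals}

\begin{proof}[Proof of Theorem~\ref{thm:duals}]
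For (1)$\Rightarrow$(2), the zig-zag relation forces the evaluation of a nonzero object to be nonzero. The implication (3)$\Rightarrow$(1) is Corollary~\ref{cor:duals}.

Assume (2), and decompose $\one=\bigoplus_i\one_i$ into simple objects. By the Eckmann--Hilton argument, tensor product and composition agree on $\End(\id_\one)$. So $\one_i\otimes\one_j=0$ for $i\neq j$. Each simple object $X$ has a unique \emph{type} $(i,j)$ with $\one_i\otimes X\otimes\one_j\simeq X$. Tensoring preserves dominance, so simple objects joined by a nonzero 1-morphism have the same type. A product of objects of types $(i,j)$ and $(j',l)$ is zero unless $j=j'$, and its summands have type $(i,l)$.

Condition (2) therefore gives, for each simple $X$ of type $(i,j)$, a simple $Y$ of type $(j,i)$ and a dominant 1-morphism $XY\to\one_i$. Write $i\sim j$ if there is a simple object of type $(i,j)$. This relation is reflexive and symmetric. For transitivity, let $V$ be simple of type $(l,i)$. Then $VXY\to V$ is dominant, so $VX$ is nonzero, and its summands have type $(l,j)$.

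Hence $\fC$ is the direct sum of monoidal 2-categories indexed by the equivalence classes of $\sim$. Consider an ideal of one of them that contains a simple object of type $(i,j)$. It contains $\one_i$, hence every simple object of type $(l,i)$, and hence $\one_l$ for every $l\sim i$. So it contains all simple objects of that summand, and the summand is simple.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Proposition~\ref{prop:frobenius} needs dominance, and the second that Theorem~\ref{thm:duals} needs finiteness. The third is an application.

\begin{example}
Let $A$ be the semisimple monoidal category with simple objects $1$ and $x$, where $x\otimes x=0$. The functor given by $\Delta(1)=(1\boxtimes x)\oplus(x\boxtimes1)$ and $\Delta(x)=x\boxtimes x$ satisfies~\eqref{eq:frob} in $\tVect$. The image of $\mu\Delta$ is the proper ideal generated by $x$, and $x$ has no dual.
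\end{example}

\begin{example}\label{ex:arcs}
This example is a 2-categorical form of the category of $\mathfrak{sl}_2$-crystals; compare~\cite{HK}. Mark $a_1,\dots,a_n,c$ points on the successive sides of a polygon. Let $M(a_1,\dots,a_n;c)$ be the set of noncrossing matchings of these points in which no arc joins a side to itself. Cutting along a diagonal, drawn to meet the arcs minimally, gives bijections
\[ \coprod_eM(a,b;e)\times M(e,c;d)\;\cong\;M(a,b,c;d)\;\cong\;\coprod_fM(b,c;f)\times M(a,f;d), \]
and similarly for larger polygons. These define a monoidal structure on $\bigoplus_{a\ge0}\tVect$, with simple objects $X_a$ and unit $X_0$. The category $\Hom(X_c,X_{a_1}\cdots X_{a_n})$ is that of vector spaces graded by $M(a_1,\dots,a_n;c)$. Coherence holds because every bracketing is identified with this one set.

There is a nonzero 1-morphism $X_aX_b\to X_0$ exactly when $a=b$, so condition (2) of Theorem~\ref{thm:duals} holds. A zig-zag for $X_1$ is a sum of terms indexed by the elements of $M(1,1,1;1)$ that avoid both diagonals of the square. There are no such elements, so $X_1$ has no dual.
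\end{example}

\begin{example}
Johnson-Freyd and Yu~\cite{JFY} proved that in a fusion 2-category whose braided category $\End(\one)$ is $\Vect$ or $\mathrm{sVect}$, the classes of simple objects form a group. By Theorem~\ref{thm:duals}, the same holds for every finite semisimple monoidal 2-category with weak duals and such an $\End(\one)$. So Example~\ref{ex:arcs} has no finite counterpart. For instance, for $n\ge1$ there is no monoidal structure on $\tVect\oplus\tVect$, with or without duals, whose simple objects are $\one$ and $X$ with $X\otimes X\simeq\one\oplus X^{\oplus n}$.
\end{example}

\end{document}
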